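\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\mfh}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\operatorname{op}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tod}{\xrightarrow{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
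\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{The Fourth-Moment Theorem on Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the separable Banach spaces in which the Fourth-Moment Theorem holds. Consider a sequence in a Wiener chaos of order $q\ge2$ such that the Gaussian measures with the same covariances converge. Convergence of the weak fourth moments implies convergence in distribution, for all such sequences, if and only if the space satisfies one of the two inequalities that make up Pisier's property $(\alpha)$. The other inequality characterizes the spaces in which these conditions are necessary. For infinite chaos expansions, the corresponding theorem holds exactly in the spaces of cotype $2$. This extends the Hilbert space theorems of D\"uker and Zoubouloglou [arXiv:2509.20342]. We also bound all Wasserstein distances of finite order in terms of the largest weak fourth cumulant $\delta$, and we prove matching lower bounds for diagonal covariances with polynomial decay in every $\ell^p$, $1\le p<\infty$. For Brownian motion in $L^2([0,1])$, the exact worst-case rates are $\delta^{1/10}$ in Wasserstein distance and $\delta^{1/5}$ in the $d_2$-distance.
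\end{abstract}

\section{Introduction}

Nualart and Peccati \cite{NuaPec} proved that multiple Wiener--It\^o integrals $F_n$ of a fixed order $q\ge2$ and unit variance are asymptotically standard normal precisely when $\EE[F_n^4]\to3$. Peccati and Tudor \cite{PecTud} extended this to random vectors. In finite dimensions, the fourth moments also control Wasserstein distances; see \cite{NP,NouRos,LNP,ChenLi}.

The study of the Hilbert space case was begun by Bourguin and Campese \cite{BC20}, in a distance that was later found not to metrize weak convergence \cite{BBCP}. D\"uker and Zoubouloglou \cite[Theorem 3.2]{DZ} then proved the following. If the covariance operators of $F_n$ converge in trace-class norm to that of a centered Gaussian random variable $Z$, then $F_n\tod Z$ if and only if the weak fourth moments converge. They also treat finite and infinite chaos expansions, and give bounds in a smooth distance $d_2$. Vidotto and Zheng \cite{VZ} give a criterion for $2$-Wasserstein convergence in Hilbert spaces, without a rate in that distance. For Banach spaces, Bourguin and Campese \cite{BC25} develop a carr\'e du champ calculus with bounds for multiple integrals in the projective tensor norm. We ask when \emph{scalar} fourth moments suffice in a Banach space $B$.

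Write $Z_F$ for a centered Gaussian random variable in $B$ with the covariance of $F$, if there is one. In a Hilbert space, trace-class convergence of the covariances is equivalent to $Z_{F_n}\tod Z$; see \cite[Remark 3.2]{DZ}. So the theorem of \cite{DZ} compares the following two statements, which make sense in every $B$:
\begin{enumerate}
\item[(M)] all $Z_{F_n}$ exist, $Z_{F_n}\tod Z$, and $\EE[x^*(F_n)^4]\to\EE[x^*(Z)^4]$ for all $x^*\in B^*$;
\item[(C)] $F_n\tod Z$ in the norm topology of $B$.
\end{enumerate}
The implication (M)$\Rightarrow$(C) can fail even in a uniformly convex space of type $2$.

\begin{example}\label{ex:schatten}
Let $B$ be the Schatten class $\cls_p$ with $2<p<\infty$. Let $g_i,g_j',g_{ij}$ be independent standard normal variables, and let $F_n=n^{-1}(g_ig_j')_{i,j\le n}$. Then $Z_{F_n}=n^{-1}(g_{ij})_{i,j\le n}$ has norm of order $n^{1/p-1/2}$. By hypercontractivity, (M) holds with $Z=0$. However, $F_n$ has rank one and its norm tends to $1$ almost surely.
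\end{example}

The example violates the first of the following inequalities, which are required to hold for some constant $\alpha$ and all finite arrays $(x_{ij})$ in $B$:
\begin{align}
\EE\Big\|\sum_{i,j}g_ig_j'x_{ij}\Big\|^2&\le\alpha^2\,\EE\Big\|\sum_{i,j}g_{ij}x_{ij}\Big\|^2,\tag{$\alpha^-$}\\
\EE\Big\|\sum_{i,j}g_{ij}x_{ij}\Big\|^2&\le\alpha^2\,\EE\Big\|\sum_{i,j}g_ig_j'x_{ij}\Big\|^2.\tag{$\alpha^+$}
\end{align}
Together they are equivalent to Pisier's property $(\alpha)$; see \cite{Pisier} and \cite[Section 7.5]{HNVW}. One-sided versions of that property were studied by van Neerven and Weis \cite{vNW}.

Our first main result (Theorems \ref{thm:fixed} and \ref{thm:char}) states that, for each $q\ge2$,
\[
\text{(M) always implies (C)}\iff(\alpha^-),\qquad
\text{(C) always implies (M)}\iff(\alpha^+).
\]
Thus the Fourth-Moment Theorem holds in all separable subspaces of $L^p$, $1\le p<\infty$, and in $\cls_p$ for $1\le p\le2$. It fails in $C([0,1])$ and in $\cls_p$ for $p>2$. Finite chaos expansions are again governed by $(\alpha^-)$, whereas infinite ones require exactly cotype $2$ (Theorem \ref{thm:expansion}).

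Our second main result is quantitative. Theorem \ref{thm:bound} bounds the Wasserstein distances between $F$ and $Z_F$ in terms of the covariance and of
\begin{equation}\label{eq:delta}
\delta(F)\doteq\sup_{\|x^*\|\le1}\kappa(x^*(F)),\qquad \kappa(X)\doteq\EE[X^4]-3(\EE[X^2])^2 .
\end{equation}
Theorem \ref{thm:rates} shows that the resulting rates are optimal in every $\ell^p$ and for every chaos order. It also determines the optimal rate in the distance $d_2$. This improves on \cite{DZ} in the Hilbert space setting itself: for the Brownian covariance, the bounds of \cite{DZ} give $\delta^{1/8}$, and the exact order is $\delta^{1/5}$.

The proofs use several known ideas. The comparison of $F$ with $Z_F$ rests on Gaussian decoupling, as in Maas \cite{Maas}; property $(\alpha^+)$ is used for moment estimates of chaoses in \cite{ALM}. Deriving tightness from such a comparison is modeled on the central limit theorem in spaces of cotype $2$ \cite[Chapters 9 and 10]{LT}. In $L^p$, tightness can also be obtained from the criterion of Cremers and Kadelka \cite{CK}. Transport bounds from Stein kernels are due to Ledoux, Nourdin and Peccati \cite{LNP}. Truncation and Gaussian smoothing are used by Fang, Su, Wang and Wang \cite{FSWW} to obtain sharp Wasserstein bounds for independent sums in Hilbert spaces. Our upper bound adds two observations. The transport velocity is a conditional expectation of a chaos, to which $(\alpha^-)$ applies, and in John's position the covariance of this chaos is controlled by weak fourth moments. Our lower bounds come from a chaos vector in $\RR^m$ whose one-dimensional marginals all have fourth cumulant $O(1/m)$, but whose distance from the Gaussian has the largest possible order.

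Section \ref{sec:appl} applies the results to classical spaces and to processes with paths in $L^p$. Three auxiliary lemmas are proved in Section \ref{sec:aux}.

\section{Preliminaries}

Section \ref{sec:not} fixes notation. Section \ref{sec:chaos} states the facts on Wiener chaos that we use, and Section \ref{sec:fd} recalls two finite-dimensional tools.

\subsection{Notations}\label{sec:not}

Throughout, $B$ is a real separable Banach space and $\cll(B)$ is the space of bounded operators on $B$. A set $\cld\subset B^*$ is \emph{separating} if no nonzero vector is annihilated by all of its elements. For a random variable $Y$ in a normed space we put $\|Y\|_r\doteq(\EE\|Y\|^r)^{1/r}$. The norm of $\ell^p$ and of $\ell^p_m$ is $|\cdot|_p$, and $|\cdot|=|\cdot|_2$. The letters $g_i,g_i',g_i'',g_{ij}$ denote independent standard normal variables. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

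A centered $F\in L^2(\Omega:B)$ is \emph{pregaussian} if $Z_F$ exists. In that case $TF$ is pregaussian for each $T\in\cll(B)$, and $Z_{TF}=TZ_F$ in law. The space $B$ has \emph{cotype $2$} if $\sum_i\|x_i\|^2\le C\,\EE\|\sum_ig_ix_i\|^2$ for some $C$ and all finite families $(x_i)$.

For $1\le r<\infty$, the Wasserstein distance $\clw_r(X,Y)$ is the infimum of $\|X-Y\|_r$ over all couplings. On a Hilbert space, $\clt_F$ is the covariance operator of $F$. As in \cite{DZ}, $d_2(X,Y)$ is the supremum of $|\EE h(X)-\EE h(Y)|$ over twice Fr\'echet differentiable $h$ with $\sup|h|+\sup(\|\nabla h\|+\|\nabla^2h\|_{\op})\le1$.

\subsection{Wiener chaos in Banach spaces}\label{sec:chaos}

Let $W$ be an isonormal Gaussian process over an infinite-dimensional separable Hilbert space $\mfh$ with orthonormal basis $\{h_i\}$. Let $\clc_q$ be the $q$-th real Wiener chaos and $J_q$ the projection onto it. We write $I_q$ for the multiple integral, $H_q$ for the monic Hermite polynomial, and $D$ for the Malliavin derivative. The space $\clc_q(B)$ consists of all $F\in L^2(\Omega:B)$ with $x^*(F)\in\clc_q$ for every $x^*\in B^*$. The space $\clc_{\le q}(B)$ is defined in the same way from $\clc_1\oplus\dots\oplus\clc_q$. Every centered Gaussian law on $B$ is the law of an element of $\clc_1(B)$. We use four standard facts.

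\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} On $\clc_{\le q}(B)$, each norm $\|\cdot\|_r$, $1\le r<\infty$, is equivalent to $\|\cdot\|_2$, with constants depending only on $q$ and $r$ \cite[Section 3.2]{dlPG}. By the Paley--Zygmund inequality, a tight sequence in $\clc_{\le q}(B)$ therefore has bounded moments of all orders. Hence, if it converges in distribution, it converges in every $\clw_r$.

\item\label{F2} If $Y,Z$ are centered Gaussian and $\EE[x^*(Y)^2]\le\EE[x^*(Z)^2]$ for all $x^*\in B^*$, then $\|Y\|_2\le\|Z\|_2$ \cite[Section 3.3]{Bog}.

\item\label{F3} Let $V_n$ be random vectors in $\RR^m$, each component of which lies in a chaos whose order does not depend on $n$. If the covariance matrices converge to $\Sigma$ and the fourth cumulant of each component tends to $0$, then $V_n\tod\mathcal N(0,\Sigma)$ \cite[Theorems 5.2.7 and 6.2.3]{NP}.

\item\label{F4} If $X=I_q(f)$ with $f$ symmetric and $q\ge2$, then $\Var(q^{-1}\|DX\|_\mfh^2)\le\kappa(X)/3$ and $\kappa(X)\asymp\sum_{k=1}^{q-1}\|f\otimes_kf\|^2$, with constants depending only on $q$ \cite[Lemma 5.2.4]{NP}.
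\end{enumerate}

For $X\in\clc_q(\RR^m)$, define the symmetric random matrices
\begin{equation}\label{eq:M}
\Gamma\doteq\big(q^{-1}\langle DX_i,DX_j\rangle_\mfh\big)_{i,j\le m},\qquad M\doteq\Gamma-\EE\Gamma .
\end{equation}
Then $\EE\Gamma$ is the covariance matrix of $X$, and the entries of $M$ lie in $\clc_1\oplus\dots\oplus\clc_{2q-2}$. For smooth $\phi$ with bounded gradient, integration by parts \cite[Section 2.9]{NP} gives
\begin{equation}\label{eq:ibp}
\EE[X_i\phi(X)]=\sum_j\EE[\Gamma_{ij}\,\partial_j\phi(X)].
\end{equation}
Equip $\RR^m$ with any norm, and let $\|\cdot\|_*$ be the dual norm. With $w_\pm=(y\pm z)/2$ we have $\langle My,z\rangle=\langle Mw_+,w_+\rangle-\langle Mw_-,w_-\rangle$. Applying \ref{F4} to $\langle X,w_\pm\rangle$ yields
\begin{equation}\label{eq:polar}
\EE\langle My,z\rangle^2\le\tfrac43\,\delta(X)\qquad\text{whenever }\|y\|_*,\|z\|_*\le1 .
\end{equation}
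Finally, the variables
\begin{equation}\label{eq:zeta}
\zeta^{(N)}\doteq(Nq!)^{-1/2}\sum_{i\le N}H_q(W(h_i))\in\clc_q
\end{equation}
have unit variance. They satisfy $\kappa(\zeta^{(N)})\to0$ and $\clw_2(\zeta^{(N)},g_1)\to0$ as $N\to\infty$.

\subsection{John's position and the superposition principle}\label{sec:fd}

Let $E$ be a normed space of dimension $m\ge1$. By John's theorem \cite[Theorem 3.1]{Ball}, we can identify $E$ with $\RR^m$ so that, for some vectors $z_j$ and weights $c_j>0$,
\begin{equation}\label{eq:john}
\|x\|^2\le|x|^2=\sum_jc_j\langle x,z_j\rangle^2\quad(x\in\RR^m),\qquad\|z_j\|_*=1,\qquad\sum_jc_j=m .
\end{equation}
By duality, $|y|\le\|y\|_*$. Let $\beta(E)$ be the least constant such that
\[
\|Y\|_2\le\beta(E)\sup_{\|y^*\|\le1}\|y^*(Y)\|_2
\]
for all centered Gaussian $Y$ in $E$. Then
\begin{equation}\label{eq:beta}
\beta(E)\le\sqrt m,\qquad\beta(\ell^p_m)\le C_p\,m^{1/\bar p},\qquad\text{where }\bar p\doteq\max\{p,2\}.
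\end{equation}
The first bound follows from \eqref{eq:john} and contains the second for $p\le2$. For $p>2$, sum the $p$-th moments of the coordinates.

We also need the superposition principle \cite[Theorem 8.2.1]{AGS}. Let $(\mu_\tau)_{0\le\tau\le1}$ be a weakly continuous curve of probability measures on $\RR^m$. Suppose that $\partial_\tau\mu_\tau+\operatorname{div}(v_\tau\mu_\tau)=0$ in the sense of distributions, for a Borel vector field $v$ with $\int_0^1\int|v_\tau|^2d\mu_\tau\,d\tau<\infty$. Then there is a random absolutely continuous curve $(\omega_\tau)$ such that $\omega_\tau$ has law $\mu_\tau$ for all $\tau$ and, almost surely, $\dot\omega_\tau=v_\tau(\omega_\tau)$ for almost all $\tau$.

\section{Abstract bound and Fourth-Moment Theorems}

\begin{theorem}\label{thm:bound}
Let $B$ satisfy $(\alpha^-)$, let $q\ge2$ and $1\le r<\infty$, and let $F\in\clc_q(B)$ be pregaussian. For every $R\in\cll(B)$ whose range $E$ has finite dimension $m\ge1$,
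\[
\clw_r(F,Z_F)\le C\Big(\|Z_F-RZ_F\|_2+\|R\|_{\op}\,\beta(E)\,\big(m\,\delta(F)\big)^{1/4}\Big),
\]
where $C$ depends only on $q$, $r$ and $\alpha$. The second summand is at most $\|R\|_{\op}\,m^{3/4}\delta(F)^{1/4}$.
\end{theorem}

\begin{proof}
We may assume $r\ge2$. Put $X\doteq RF\in\clc_q(E)$, so that $Z_X=RZ_F$ in law and $\delta(X)\le\|R\|_{\op}^4\delta(F)$. By \ref{F1} and Lemma \ref{lem:compare}(a),
\begin{equation}\label{eq:split}
\begin{split}
\clw_r(F,Z_F)&\le\|F-RF\|_r+\clw_r(X,Z_X)+\|Z_F-RZ_F\|_r\\
&\le C\|Z_F-RZ_F\|_2+\clw_r(X,Z_X).
\end{split}
\end{equation}

Identify $E$ with $\RR^m$ as in \eqref{eq:john}, and let $M$ be as in \eqref{eq:M}. Let $g$ be a standard Gaussian vector in $\RR^m$, and take $W$, $Z_X$ and $g$ independent. Fix $t>0$, and let $\mu_\tau$ be the law of
\[
Y_\tau\doteq\sqrt\tau\,X+\sqrt{1-\tau}\,Z_X+tg,\qquad0\le\tau\le1 .
\]
For $\phi\in C_c^\infty(\RR^m)$ and $0<\tau<1$,
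\[
\frac{d}{d\tau}\EE\phi(Y_\tau)=\frac12\sum_{i,j}\EE\big[M_{ij}\,\partial_{ij}\phi(Y_\tau)\big]=\frac1{2t}\,\EE\langle Mg,\nabla\phi(Y_\tau)\rangle .
\]
The first equality uses \eqref{eq:ibp} and Gaussian integration by parts in $Z_X$. The second uses Gaussian integration by parts in $g$. Hence $(\mu_\tau)$ solves the continuity equation with a jointly Borel version of $v_\tau(x)\doteq(2t)^{-1}\EE[Mg\mid Y_\tau=x]$. Let $(\omega_\tau)$ be the curve given by the superposition principle. The inequalities of Minkowski and Jensen, applied in the norm of $E$, give
\[
\|\omega_1-\omega_0\|_r\le\int_0^1\|v_\tau(Y_\tau)\|_r\,d\tau\le\frac{\|Mg\|_r}{2t}.
\]
Since $Y_1=X+tg$ and $Y_0=Z_X+tg$, we get $\clw_r(X,Z_X)\le2t\|g\|_r+(2t)^{-1}\|Mg\|_r$. Minimizing over $t$,
\begin{equation}\label{eq:coupling}
\clw_r(X,Z_X)\le2\big(\|g\|_r\,\|Mg\|_r\big)^{1/2}.
\end{equation}

It remains to estimate the two factors. If $\|y\|_*\le1$, then $\EE\langle g,y\rangle^2=|y|^2\le1$. So $\|g\|_r\le C\beta(E)$ by \ref{F1}. For the same $y$, \eqref{eq:john} and \eqref{eq:polar} give
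\begin{equation}\label{eq:weakvar}
\EE\langle Mg,y\rangle^2=\EE|My|^2=\sum_jc_j\,\EE\langle My,z_j\rangle^2\le\tfrac43\,m\,\delta(X).
\end{equation}
Now $Mg$ belongs to $\clc_{\le2q-1}(E)$ with respect to the isonormal process $(W,g)$ over $\mfh\oplus\RR^m$. It is pregaussian because $E$ is finite-dimensional, and $E$ inherits $(\alpha^-)$ from $B$. By \ref{F1}, Lemma \ref{lem:compare}(a) and \eqref{eq:weakvar},
\[
\|Mg\|_r\le C\|Z_{Mg}\|_2\le C\beta(E)\sqrt{m\,\delta(X)} .
\]
Inserting both estimates into \eqref{eq:coupling} and \eqref{eq:split} proves the bound. The last assertion follows from \eqref{eq:beta}.
\end{proof}

In a Hilbert space, the constants for $\clw_2$ are explicit and do not depend on $q$.

\begin{corollary}\label{cor:hilbert}
Let $\clh$ be a separable Hilbert space and $F\in\clc_q(\clh)$, $q\ge2$. Let $Z$ be centered Gaussian in $\clh$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\clt_Z$. Then
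\[
\clw_2(F,Z)\le2\|\clt_F-\clt_Z\|_{\cls_1}^{1/2}+\inf_{m\ge1}\Big\{2\Big(\sum_{j>m}\lambda_j\Big)^{1/2}+3\,m^{3/4}\delta(F)^{1/4}\Big\}.
\]
\end{corollary}

\begin{proof}
Let $R$ be the orthogonal projection onto the first $m$ eigenvectors of $\clt_Z$. Then
\[
\clw_2(F,Z)\le\|F-RF\|_2+\clw_2(RF,RZ_F)+\clw_2(Z_F,Z)+\|Z-RZ\|_2 .
\]
The first term equals $\|Z_F-RZ_F\|_2$, which is at most $\|Z-RZ\|_2+\clw_2(Z_F,Z)$. For the second, use \eqref{eq:coupling} with $\|g\|_2^2\le m$ and $\|Mg\|_2^2\le\frac43m^2\delta(F)$. Finally,
\[
\clw_2(Z_F,Z)\le\|\clt_F^{1/2}-\clt_Z^{1/2}\|_{\cls_2}\le\|\clt_F-\clt_Z\|_{\cls_1}^{1/2}.
\]
The first inequality comes from the coupling $(\sum_jg_j\clt_F^{1/2}e_j,\sum_jg_j\clt_Z^{1/2}e_j)$ for an orthonormal basis $\{e_j\}$. The second is the Powers--St{\o}rmer inequality \cite[Lemma 4.1]{PS}.
\end{proof}

\subsection{The case of a fixed chaos}

\begin{theorem}[Fourth-Moment Theorem in Banach spaces -- Fixed Chaos]\label{thm:fixed}
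Let $B$ satisfy $(\alpha^-)$, let $\cld\subset B^*$ be separating, and let $Z$ be centered Gaussian in $B$. Let $F_n\in\clc_q(B)$, $q\ge2$, be pregaussian with $Z_{F_n}\tod Z$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $F_n\tod Z$.
\item $\clw_r(F_n,Z)\to0$ for all $1\le r<\infty$.
\item $\delta(F_n)\to0$.
\item $\EE[x^*(F_n)^4]\to\EE[x^*(Z)^4]$ for all $x^*\in\cld$.
\item For all $x^*\in\cld$, the symmetric kernels $f_n$ of $x^*(F_n)$ satisfy $\|f_n\otimes_kf_n\|\to0$ for $1\le k<q$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{F1}, $\clw_2(Z_{F_n},Z)\to0$. In particular $\EE[x^*(F_n)y^*(F_n)]\to\EE[x^*(Z)y^*(Z)]$ for all $x^*,y^*\in B^*$. So (iv) says that $\kappa(x^*(F_n))\to0$ for $x^*\in\cld$. It is therefore implied by (iii), and it is equivalent to (v) by \ref{F4}. Also, (i) implies (ii) by \ref{F1}.

\textit{Proof of (ii) implies (iii):} For $\|x^*\|\le1$ and $k\in\{2,4\}$,
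\[
\big|\,\|x^*(F_n)\|_k-\|x^*(Z)\|_k\big|\le\clw_4(F_n,Z),\qquad\|x^*(Z)\|_k\le\|Z\|_4 .
\]
Thus $\kappa(x^*(F_n))\to\kappa(x^*(Z))=0$ uniformly on the unit ball of $B^*$.

\textit{Proof of (iv) implies (i):} By \ref{F3}, $(x_i^*(F_n))_{i\le m}\tod(x_i^*(Z))_{i\le m}$ for all $x_1^*,\dots,x_m^*\in\cld$. By Lemma \ref{lem:compare}(a), $\|TF_n\|_2\le A\|TZ_{F_n}\|_2$ for all $n$ and all $T\in\cll(B)$. Lemma \ref{lem:transfer}, with $X_n=F_n$ and $Y_n=Z_{F_n}$, gives (i).
\end{proof}

Taking for $B$ a Hilbert space and for $\cld$ an orthonormal basis recovers \cite[Theorem 3.2]{DZ}. The next theorem shows that the assumption on $B$ cannot be weakened. It also decides when the hypothesis $Z_{F_n}\tod Z$ is necessary. Recall (M) and (C) from the introduction.

\begin{theorem}[Characterization]\label{thm:char}
Let $B$ be a separable Banach space and fix $q\ge2$.
\begin{enumerate}[label=(\alph*)]
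\item {\rm(M)} implies {\rm(C)} for all sequences $\{F_n\}\subset\clc_q(B)$ and all centered Gaussian $Z$ if and only if $B$ satisfies $(\alpha^-)$.
\item {\rm(C)} implies {\rm(M)} for all such $\{F_n\}$ and $Z$ if and only if $B$ satisfies $(\alpha^+)$.
\end{enumerate}
Hence {\rm(M)} and {\rm(C)} are equivalent exactly in the spaces with Pisier's property $(\alpha)$.
\end{theorem}

\begin{proof}
\textit{Sufficiency:} For (a), this is Theorem \ref{thm:fixed}. For (b), assume $(\alpha^+)$ and (C). By \ref{F1}, $\clw_4(F_n,Z)\to0$, so the weak second and fourth moments converge. By Lemma \ref{lem:compare}(b), each $F_n$ is pregaussian and $\|TZ_{F_n}\|_2\le A\|TF_n\|_2$ for all $T\in\cll(B)$. The Gaussian vectors $(x_i^*(Z_{F_n}))_{i\le m}$ converge in law to $(x_i^*(Z))_{i\le m}$, because their covariances converge. Lemma \ref{lem:transfer}, with $X_n=Z_{F_n}$, $Y_n=F_n$ and $\cld=B^*$, gives $Z_{F_n}\tod Z$.

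\textit{Necessity:} Realize $g_i,g_j',g_k''$ as values of $W$ at orthonormal vectors. For finite arrays $(x_{ij}^n)$ in $B$, put
\[
F_n\doteq g_1''\cdots g_{q-2}''\sum_{i,j}g_ig_j'x_{ij}^n\in\clc_q(B).
\]
Then $\|F_n\|_2=\|\sum_{i,j}g_ig_j'x^n_{ij}\|_2$, and $Z_{F_n}=\sum_{i,j}g_{ij}x_{ij}^n$ in law.

If $(\alpha^-)$ fails, we can choose the arrays so that $\|F_n\|_2=1$ and $\|Z_{F_n}\|_2\to0$. Since $\|x^*(F_n)\|_4\le C\|x^*(Z_{F_n})\|_2$, statement (M) holds with $Z=0$. By \ref{F1}, (C) would force $\|F_n\|_2\to0$, so (C) fails.

If $(\alpha^+)$ fails, we can arrange that $\|F_n\|_2\to0$ and $\|Z_{F_n}\|_2=1$. Then (C) holds with $Z=0$, and (M) fails by \ref{F1}.
\end{proof}

\begin{remark}
If $(\alpha^-)$ fails, then (M)$\Rightarrow$(C) fails for \emph{every} centered Gaussian target $Z$. Approximate $Z$ in $\clw_2$ by finite sums $\sum_jg_jy_{n,j}$, as in the proof of Lemma \ref{lem:transfer}. Replace the $g_j$ by independent copies of $\zeta^{(N)}$ from \eqref{eq:zeta}, with $N=N(n)$ large. This gives $F_n'\in\clc_q(B)$ satisfying both (M) and (C), and we may take $F_n'$ independent of the counterexample $F_n$ above. Then $F_n+F_n'$ satisfies (M) with target $Z$. It is not tight, since otherwise $\{F_n\}$ would be tight, with $0$ as its only possible limit.
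\end{remark}

\subsection{The case of finite and infinite chaos expansions}

\begin{theorem}[Fourth-Moment Theorem in Banach spaces -- Chaos Expansions]\label{thm:expansion}
Let $F_n\in L^2(\Omega:B)$ be centered, pregaussian and measurable with respect to $W$. Let $Z$ be centered Gaussian with $Z_{F_n}\tod Z$. Suppose that, for all $x^*$ in a separating set $\cld$,
\begin{equation}\label{eq:scalarcond}
\lim_{n\to\infty}\kappa\big(J_kx^*(F_n)\big)=0\quad(k\ge2),\qquad
\lim_{N\to\infty}\sup_n\sum_{k>N}\|J_kx^*(F_n)\|_2^2=0 .
\end{equation}
Then $F_n\tod Z$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $B$ satisfies $(\alpha^-)$ and $\{F_n\}\subset\clc_{\le q}(B)$ for some $q$;
\item $B$ has cotype $2$.
\end{enumerate}
If $B$ does not have cotype $2$, there are $\{F_n\}$ and $Z$ that satisfy the hypotheses with $\cld=B^*$, while $F_n$ does not converge in distribution to $Z$.
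\end{theorem}

\begin{proof}
Fix $x_1^*,\dots,x_m^*\in\cld$ and put $V_n\doteq(x_i^*(F_n))_{i\le m}$. The covariance matrix of $V_n$ converges to the covariance matrix $\Sigma$ of $(x_i^*(Z))_{i\le m}$. Every subsequence has a further subsequence along which, for each $k$, the covariance matrix of $J_kV_n$ converges to some $\Sigma_k$. The tail condition in \eqref{eq:scalarcond} gives $\sum_k\Sigma_k=\Sigma$. Along this subsequence, \ref{F3} applied to $(J_1V_n,\dots,J_NV_n)$ yields $\sum_{k\le N}J_kV_n\tod\mathcal N(0,\sum_{k\le N}\Sigma_k)$ for each $N$. Using the tail condition again, $V_n\tod\mathcal N(0,\Sigma)$. The limit does not depend on the subsequence, so the whole sequence converges. Now apply Lemma \ref{lem:transfer} with $X_n=F_n$ and $Y_n=Z_{F_n}$. Its comparison hypothesis holds by Lemma \ref{lem:compare}(a) in case (a), and by Lemma \ref{lem:compare}(c) in case (b).

If $B$ does not have cotype $2$, there are finite families of nonzero vectors with $\sum_i\|x_{n,i}\|^2=1$ and $\|\sum_ig_ix_{n,i}\|_2\to0$. Choose an index $i$ with probability $\|x_{n,i}\|^2$ and an independent symmetric sign, both as functions of $W(h_1)$, and let $F_n\doteq\pm x_{n,i}/\|x_{n,i}\|$. Then $Z_{F_n}=\sum_ig_ix_{n,i}\tod0$. Also $\|x^*(F_n)\|_2\to0$ for every $x^*$, which together with \ref{F1} implies \eqref{eq:scalarcond}. But $\|F_n\|=1$ almost surely.
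\end{proof}

For Hilbert spaces, this contains \cite[Theorems 3.3 and 3.4]{DZ}, whose hypotheses imply \eqref{eq:scalarcond} and trace-class convergence of the covariances.

\subsection{Optimal quantitative bounds}

For a real random variable of unit variance in a fixed chaos, the classical Wasserstein bound has order $\kappa^{1/2}$. In infinite dimensions the exponent is smaller, and it depends on both the space and the covariance.

\begin{theorem}\label{thm:rates}
Let $1\le p,r<\infty$, $s>0$ and $q\ge2$. Let $Z=\sum_j\sigma_jg_je_j$ in $\ell^p$, where $\{e_j\}$ is the canonical basis and $\sigma_j\asymp j^{-s-1/p}$. Let $\clf_\eps$ be the set of all $F\in\clc_q(\ell^p)$ that have the covariance of $Z$ and satisfy $\delta(F)\le\eps$. Put
\begin{equation}\label{eq:theta}
\theta\doteq4s+1+4/\bar p,\qquad\bar p=\max\{p,2\}.
\end{equation}
Then, with constants independent of $\eps\in(0,1]$,
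\begin{equation}\label{eq:rateW}
\sup_{F\in\clf_\eps}\clw_r(F,Z)\asymp\eps^{s/\theta}.
\end{equation}
If $p=2$, then also
\begin{equation}\label{eq:rated}
\sup_{F\in\clf_\eps}d_2(F,Z)\asymp\eps^{2s/(4s+3)}.
\end{equation}
\end{theorem}

\begin{proof}
\textit{Upper bound in \eqref{eq:rateW}:} The space $\ell^p$ satisfies $(\alpha^-)$; see Section \ref{sec:spaces}. Let $R$ be the projection onto the first $m$ coordinates. By \ref{F1}, $\|Z-RZ\|_2\le C(\sum_{j>m}\sigma_j^p)^{1/p}\le Cm^{-s}$. Theorem \ref{thm:bound} and \eqref{eq:beta} give
\begin{equation}\label{eq:tradeoff}
\clw_r(F,Z)\le C\big(m^{-s}+m^{1/\bar p+1/4}\eps^{1/4}\big).
\end{equation}
Take $m=\lceil\eps^{-1/\theta}\rceil$.

\textit{Upper bound in \eqref{eq:rated}:} Define the operators $\Gamma$ and $M$ on $\ell^2$ by \eqref{eq:M}, using all coordinates of $F$. Then $\Gamma$ is nonnegative and trace-class, with mean $\clt_Z$. Theorem 3.1 of \cite{DZ} states that $d_2(F,Z)\le\frac12\EE\|M\|_{\cls_1}$. We replace the two-block decomposition used in \cite{DZ} by a dyadic one. For $k\ge0$, let $P_k$ be the projection onto the coordinates $2^k\le j<2^{k+1}$. Since $M$ is self-adjoint,
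\[
d_2(F,Z)\le\sum_{0\le k\le l}a_{kl},\qquad a_{kl}\doteq\EE\|P_kMP_l\|_{\cls_1}.
\]
The block $P_kMP_l$ has rank at most $2^k$, and it has $2^{k+l}$ entries, each satisfying \eqref{eq:polar}. Hence $a_{kl}\le C2^{k/2}2^{(k+l)/2}\sqrt\eps$. On the other hand, a nonnegative trace-class operator $S$ satisfies
\[
\|P_kSP_l\|_{\cls_1}\le\|P_kS^{1/2}\|_{\cls_2}\|S^{1/2}P_l\|_{\cls_2}=\big(\tr(P_kS)\tr(P_lS)\big)^{1/2}.
\]
Apply this to $\Gamma$ and to $\clt_Z$. By Cauchy--Schwarz and $\tr(P_k\clt_Z)\le C2^{-2sk}$, we get $a_{kl}\le C2^{-s(k+l)}$.

Define $\nu\ge0$ by $\sqrt\eps=2^{-(s+3/4)\nu}$, and put $n=k+l$ and $d=l-k$. The two estimates become
\[
a_{kl}\le C2^{-s\nu}\min\big\{2^{3(n-\nu)/4-d/4},\ 2^{-s(n-\nu)}\big\}.
\]
For $n\le\nu$, use the first term of the minimum. For $n>\nu$, use the geometric mean of the two terms with weights $\vartheta$ and $1-\vartheta$, where $0<3\vartheta/4<s(1-\vartheta)$. In both ranges the sums over $n$ and $d\ge0$ are geometric, and bounded uniformly in $\nu$. Thus $d_2(F,Z)\le C2^{-s\nu}=C\eps^{2s/(4s+3)}$.

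\textit{Lower bound in \eqref{eq:rateW}:} Let $m$, $\xi$ and $K$ be as in Lemma \ref{lem:extremal}. Put $(\zeta_{m+1},\dots,\zeta_{2m})\doteq\xi$. Let the remaining $\zeta_j\in\clc_q$ be copies of a variable of the form \eqref{eq:zeta} with fourth cumulant $\kappa_0$, independent of each other and of $\xi$. By \ref{F1} and $\sum_j\sigma_j^p<\infty$, the series $F\doteq\sum_j\sigma_j\zeta_je_j$ converges in $L^2(\Omega:\ell^p)$. Its sum lies in $\clc_q(\ell^p)$ and has the covariance of $Z$.

Let $x^*=(a_j)$ lie in the unit ball of $(\ell^p)^*$. By H\"older's inequality,
\[
\Big(\sum_{m<j\le2m}a_j^2\Big)^{1/2}\le m^{1/p-1/\bar p},\qquad\sum_j\sigma_j|a_j|\le|\sigma|_p .
\]
Cumulants add over independent summands, so Lemma \ref{lem:extremal}(a) gives
\[
\kappa(x^*(F))\le\frac Cm\Big(\sum_{m<j\le2m}\sigma_j^2a_j^2\Big)^2+\kappa_0\sum_j\sigma_j^4a_j^4\le C_1m^{-\theta}+\kappa_0|\sigma|_p^4 .
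\]
Take the least $m$ allowed in Lemma \ref{lem:extremal} with $C_1m^{-\theta}\le\eps/2$, and take $\kappa_0\le\eps/(2|\sigma|_p^4)$. Then $m\asymp\eps^{-1/\theta}$ and $F\in\clf_\eps$. Any coupling of $F$ and $Z$ induces a coupling of $\xi$ with a standard Gaussian vector $g$ in $\RR^m$. By H\"older's inequality and Lemma \ref{lem:extremal}(c),
\[
\EE|F-Z|_p\ge c\,m^{-s-1/p}\,m^{1/p-1}\,\EE|\xi-g|_1\ge c'm^{-s}.
\]
Since $\clw_r\ge\clw_1$, the lower bound follows.

\textit{Lower bound in \eqref{eq:rated}:} We use the same $F$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[1/4,\infty)$. Put $\psi(x)\doteq\chi(\dist(x,K)^2/m)$ for $x\in\RR^m$. By Lemma \ref{lem:extremal}(b), $\EE\psi(g)-\EE\psi(\xi)\ge4/9$. Let $\pi_K$ be the metric projection onto the convex set $K$. The map $w(x)\doteq x-\pi_K(x)$ is $1$-Lipschitz, and
\[
\nabla\psi=\frac2m\,\chi'(|w|^2/m)\,w .
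\]
Hence $|\nabla\psi|\le Cm^{-1/2}$ and $\nabla\psi$ is $(C/m)$-Lipschitz. After mollification we may assume that $\psi$ is smooth, obeys the same bounds, and satisfies $\EE\psi(g)-\EE\psi(\xi)\ge1/3$. For $x\in\ell^2$, let
\[
h(x)\doteq c\,m^{-2s}\,\psi\big((x_j/\sigma_j)_{m<j\le2m}\big).
\]
In this range $\sigma_j\asymp m^{-s-1/2}$, so $|h|\le c$, $\|\nabla h\|\le Ccm^{-s}$ and $\|\nabla^2h\|_{\op}\le Cc$. For a small constant $c$, the function $h$ is therefore admissible for $d_2$. Thus $d_2(F,Z)\ge cm^{-2s}/3$. Since $\theta=4s+3$ for $p=2$, the proof is complete.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The case $p=2$ covers every centered Gaussian law on a Hilbert space whose nonzero eigenvalues satisfy $\lambda_j\asymp j^{-2s-1}$. Brownian motion in $L^2([0,1])$ has $s=1/2$, which gives the exponents $1/10$ and $1/5$.

\item Let $p=2$, and use only the information $F\in\clf_\eps$ to bound the contractions. Then \cite[Theorem 3.5]{DZ} bounds $d_2(F,Z)$ by $C\inf_m(m^{3/2}\eps^{1/2}+m^{-s})$, which has order $\eps^{s/(2s+3)}$. For $s>1/4$, the alternative bound in \cite[Remark 3.4]{DZ} has order $\eps^{(4s-1)/(8s+4)}$. Both exponents are strictly smaller than $2s/(4s+3)$, and both equal $1/8$ at $s=1/2$.

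\item Theorem \ref{thm:rates} concerns the worst case over $\clf_\eps$. A particular sequence may converge faster, as in \cite[Example 4.1]{DZ}.
\end{enumerate}
\end{remark}

\section{Applications}\label{sec:appl}

Section \ref{sec:spaces} places the classical spaces within Theorems \ref{thm:char} and \ref{thm:expansion}. Section \ref{sec:paths} gives rates for stochastic processes.

\subsection{Classical Banach spaces}\label{sec:spaces}

\textit{Lebesgue and Sobolev spaces.} Let $B$ be a separable closed subspace of $L^p(\mu)$, $1\le p<\infty$. By Fubini's theorem and \ref{F1}, both sides of $(\alpha^\pm)$ are comparable to $\|(\sum_{i,j}x_{ij}^2)^{1/2}\|_{L^p}^2$. So (M) and (C) are equivalent in $B$. This includes the Sobolev spaces $W^{k,p}$. For $p>2$, an infinite-dimensional $L^p$ does not have cotype $2$. In such a space the Fourth-Moment Theorem holds for all finite expansions and fails for infinite ones.

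\textit{Schatten classes.} For $1\le p\le2$, the space $\cls_p$ has cotype $2$ \cite{TJ}, and hence satisfies $(\alpha^-)$ by Lemma \ref{lem:compare}(c). So Theorems \ref{thm:bound}, \ref{thm:fixed} and \ref{thm:expansion} apply, in particular to random trace-class operators. For $p>2$, Example \ref{ex:schatten} shows that $(\alpha^-)$ fails.

\textit{Supremum norms.} In $c_0$, take $x_{ii}=e_i$ for $i\le n$ and $x_{ij}=0$ otherwise. The two expectations in $(\alpha^-)$ have orders $(\log n)^2$ and $\log n$. So, for every $q\ge2$, (M) does not imply (C) in any space that contains $c_0$, such as $C([0,1])$.

\subsection{Processes with paths in \texorpdfstring{$L^p$}{Lp}}\label{sec:paths}

\begin{proposition}
Let $1\le p,r<\infty$, $0<s\le1$ and $q\ge2$. Let $\{F(t)\}_{t\in[0,1]}$ be a jointly measurable process with $F(t)\in\clc_q$ and $\|F(t)-F(u)\|_2\le|t-u|^s$ for all $t,u$. View $F$ as a random variable in $L^p([0,1])$. If $\delta(F)\le\eps$ for some $\eps\in(0,1]$, then
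\[
\clw_r(F,Z_F)\le C\eps^{s/\theta},
\]
where $\theta$ is given by \eqref{eq:theta} and $C$ depends only on $p,q,r,s$.
\end{proposition}

\begin{proof}
By \ref{F1} and Fubini's theorem, $F\in\clc_q(L^p)$. It is pregaussian by Lemma \ref{lem:compare}(b). Let $R$ average a function over each of $m$ intervals of equal length. Then $\|R\|_{\op}=1$, and the range of $R$ is isometric to $\ell_m^p$. For each $t$ we have $\|F(t)-RF(t)\|_2\le m^{-s}$. Lemma \ref{lem:compare}(b), \ref{F1} and Fubini's theorem give $\|Z_F-RZ_F\|_2\le C\|F-RF\|_p\le Cm^{-s}$. Theorem \ref{thm:bound} now yields the bound \eqref{eq:tradeoff} with $Z=Z_F$. Take $m=\lceil\eps^{-1/\theta}\rceil$.
\end{proof}

\section{Auxiliary Lemmas}\label{sec:aux}

The first lemma combines standard decoupling identities (cf.\ \cite{Maas,ALM}) with $(\alpha^\pm)$. Part (c) is classical \cite[Chapter 9]{LT}. We include the proofs.

\begin{lemma}\label{lem:compare}
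\begin{enumerate}[label=(\alph*)]
\item If $B$ satisfies $(\alpha^-)$, then $\|F\|_2\le A\|Z_F\|_2$ for all pregaussian $F\in\clc_{\le q}(B)$, where $A=A(q,\alpha)$.
\item If $B$ satisfies $(\alpha^+)$, then every $F\in\clc_q(B)$ is pregaussian and $\|Z_F\|_2\le A\|F\|_2$, where $A=A(q,\alpha)$.
\item If $B$ has cotype $2$, then $\|F\|_2\le A\|Z_F\|_2$ for all centered pregaussian $F\in L^2(\Omega:B)$, where $A=A(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Proof of (a) and (b):} Consider first a finite sum
\begin{equation}\label{eq:poly}
F=\sum_{\mathbf i\in\{1,\dots,n\}^q}I_q(h_{i_1}\otimes\dots\otimes h_{i_q})\,x_{\mathbf i},
\end{equation}
where $x_{\mathbf i}\in B$ is symmetric in $\mathbf i$. By the isometry property, $Z_F=\sqrt{q!}\,G$ in law, where $G\doteq\sum_{\mathbf i}g_{\mathbf i}x_{\mathbf i}$. Take an orthonormal family $\{h_{i,k}:i\le n,\,k\le q\}$ in $\mfh$ and put
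\[
\widetilde F\doteq\sum_{\mathbf i}W(h_{i_1,1})\cdots W(h_{i_q,q})\,x_{\mathbf i}=\sum_{\mathbf i}I_q(h_{i_1,1}\otimes\dots\otimes h_{i_q,q})\,x_{\mathbf i}.
\]
For $\epsilon\in\{-1,1\}^q$, the vectors $h_i^\epsilon\doteq q^{-1/2}\sum_k\epsilon_kh_{i,k}$ are orthonormal. Replacing $h_i$ by $h_i^\epsilon$ in \eqref{eq:poly} therefore gives a copy $F^\epsilon$ of $F$. With $\mathbf 1=(1,\dots,1)$, we have
\[
\EE\big[\widetilde F\mid W(h_i^{\mathbf 1}),\,i\le n\big]=q^{-q/2}F^{\mathbf 1},\qquad
2^{-q}\sum_\epsilon\epsilon_1\cdots\epsilon_q\,F^\epsilon=q!\,q^{-q/2}\widetilde F .
\]
The first identity holds because conditioning projects each factor of the kernel, and $h_{i,k}$ projects to $q^{-1/2}h_i^{\mathbf 1}$. For the second, expand the tensor products. Only the terms in which each $k$ occurs exactly once survive the averaging, and these coincide by the symmetry of $x_{\mathbf i}$. Hence
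\[
q^{-q/2}\|F\|_2\le\|\widetilde F\|_2\le\frac{q^{q/2}}{q!}\|F\|_2 .
\]
Under $(\alpha^-)$, condition on all but the first two Gaussian families in $\widetilde F$, and merge those two into one family indexed by $(i_1,i_2)$. After $q-1$ such steps we obtain $\|\widetilde F\|_2\le\alpha^{q-1}\|G\|_2$. Under $(\alpha^+)$, the same argument gives $\|G\|_2\le\alpha^{q-1}\|\widetilde F\|_2$. This proves both inequalities for variables of the form \eqref{eq:poly}.

Now let $F\in\clc_{\le q}(B)$. The martingale $F^{(n)}\doteq\EE[F\mid W(h_1),\dots,W(h_n)]$ converges to $F$ in $L^2(\Omega:B)$. Testing against $B^*$ shows that $F^{(n)}=\sum_a\Phi_a\,\EE[\Phi_aF]$. Here $\Phi_a$ runs over the finitely many normalized Hermite products of degrees $1,\dots,q$ in $W(h_1),\dots,W(h_n)$. Each of the $q$ homogeneous parts of $F^{(n)}$ has the form \eqref{eq:poly}, and its covariance is dominated by that of $F$. So (a) follows from \ref{F2} and the triangle inequality, on letting $n\to\infty$.

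For (b), put $G^{(n)}\doteq\sum_ag_a\EE[\Phi_aF]$, with the same indices $a$ as in $F^{(n)}$. The difference $G^{(n)}-G^{(n')}$ has the covariance of $F^{(n)}-F^{(n')}$, which has the form \eqref{eq:poly}. Thus $\{G^{(n)}\}$ is Cauchy in $L^2(\Omega:B)$. Its limit is Gaussian, has the covariance of $F$, and satisfies the stated bound.

\textit{Proof of (c):} Let $F'=\sum_ix_i\mathbf 1_{\Omega_i}$ be the conditional expectation of $F$ given a finite partition of $\Omega$. Then $Z_{F'}=\sum_ig_i\PP(\Omega_i)^{1/2}x_i$ in law. Cotype $2$ and \ref{F2} give
\[
\|F'\|_2^2=\sum_i\PP(\Omega_i)\|x_i\|^2\le C\|Z_{F'}\|_2^2\le C\|Z_F\|_2^2 .
\]
Such variables $F'$ approximate $F$ in $L^2(\Omega:B)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $Z$ be centered Gaussian in $B$, and let $\cld\subset B^*$ be separating. Let $X_n,Y_n\in L^2(\Omega:B)$ satisfy $\clw_2(Y_n,Z)\to0$ and $\|TX_n\|_2\le A\|TY_n\|_2$ for some $A$, all $n$ and all $T\in\cll(B)$. If $(x_i^*(X_n))_{i\le m}\tod(x_i^*(Z))_{i\le m}$ for all $m$ and all $x_1^*,\dots,x_m^*\in\cld$, then $X_n\tod Z$.
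\end{lemma}

\begin{proof}
The open sets $\{x^*\ne0\}$, $x^*\in\cld$, cover the separable metric space $B\setminus\{0\}$. So $\cld$ contains a separating sequence $\{x_i^*\}$. This sequence defines a continuous injection of the Polish space $B$ into $\RR^{\mathbb N}$, and therefore generates the Borel $\sigma$-field of $B$. By martingale convergence,
\[
Z_m\doteq\EE[Z\mid x_1^*(Z),\dots,x_m^*(Z)]\to Z\quad\text{in }L^2(\Omega:B).
\]
Since $Z$ is Gaussian, $Z_m=\sum_j\gamma_j\EE[\gamma_jZ]$ for an orthonormal basis $\{\gamma_j\}$ of the span of $x_1^*(Z),\dots,x_m^*(Z)$. Thus $Z_m=R_mZ$ for an operator of the form $R_mx=\sum_{i\le m}x_i^*(x)y_{m,i}$. For fixed $m$, the hypotheses give $R_mX_n\tod R_mZ$ and
\[
\limsup_{n\to\infty}\|X_n-R_mX_n\|_2\le A\lim_{n\to\infty}\|Y_n-R_mY_n\|_2=A\|Z-Z_m\|_2 .
\]
So $\limsup_n|\EE h(X_n)-\EE h(Z)|\le(A+1)\|Z-Z_m\|_2$ for every bounded $1$-Lipschitz $h$. Let $m\to\infty$.
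\end{proof}

The last lemma provides the vector used in the lower bounds. Its first step is the usual random construction of a subspace of matrices with small operator norm, in the spirit of \cite{FLM}.

\begin{lemma}\label{lem:extremal}
Let $q\ge2$ and $L=10^{10}$, and let $m=LN$ for an integer $N\ge16L$. Let $g$ be a standard Gaussian vector in $\RR^m$. There are $\xi\in\clc_q(\RR^m)$ with identity covariance and a compact convex set $K\subset\RR^m$ such that
\begin{enumerate}[label=(\alph*)]
\item $\kappa(\langle\xi,a\rangle)\le C|a|^4/m$ for all $a\in\RR^m$;
\item $\PP(\xi\in K)\ge7/9$ and $\PP(\dist(g,K)^2\ge m/4)\ge2/3$, where the distance is Euclidean;
\item $\EE|\xi-g|_1\ge cm$ for every coupling of $\xi$ and $g$.
\end{enumerate}
The constants $c,C>0$ depend only on $q$.
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_m$ be independent $N\times N$ matrices with independent standard normal entries, and put $G(a)\doteq\sum_ja_jG_j$. For unit vectors $a,u,v$, the variable $\langle G(a)u,v\rangle$ is standard normal. The unit sphere of $\RR^n$ has a $\frac14$-net with at most $9^n$ points, and the norm of a trilinear form is at most four times its maximum modulus over three such nets. Hence $\|G(a)\|_{\op}\le16\sqrt m\,|a|$ for all $a$, outside an event of probability at most $2\cdot9^{3m}e^{-8m}<1/2$.

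By \cite[Theorem II.13]{DS}, the least singular value of an $N^2\times m$ standard Gaussian matrix is at least $N-\sqrt m-t$ with probability at least $1-e^{-t^2/2}$. Take $t=N/4$ and note that $\sqrt m\le N/4$. Then $\|G(a)\|_{\cls_2}\ge N|a|/2$ for all $a$, outside an event of probability at most $e^{-8}$.

Fix a realization with both properties. Let $A_1,\dots,A_m$ be a Hilbert--Schmidt orthonormal basis of the span of the $G_j$, and put $A(a)\doteq\sum_ja_jA_j$. Then
\begin{equation}\label{eq:subspace}
\|A(a)\|_{\cls_2}=|a|,\qquad\|A(a)\|_{\op}\le b|a|,\qquad b\doteq\frac{32\sqrt m}{N}=\frac{32L}{\sqrt m}.
\end{equation}
For $i\le N$, let $y_i\doteq W(h_i)$ and $\eta_i\doteq H_{q-1}(W(h_{N+i}))/\sqrt{(q-1)!}$. Define
\[
\xi_j\doteq\langle A_jy,\eta\rangle,\qquad j=1,\dots,m .
\]
The products $\eta_iy_k$ are orthonormal in $\clc_q$. So $\xi\in\clc_q(\RR^m)$, and $\xi$ has identity covariance.

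\textit{Proof of (a):} Let $S\doteq A(a)A(a)^\top$. Given $\eta$, the variable $\langle\xi,a\rangle$ is centered Gaussian with variance $\langle S\eta,\eta\rangle$. The $\eta_i$ are independent and centered with unit variance, so
\[
\kappa(\langle\xi,a\rangle)=3\Var\langle S\eta,\eta\rangle=3(\EE\eta_1^4-1)\sum_iS_{ii}^2+6\sum_{i\ne k}S_{ik}^2\le C\|S\|_{\cls_2}^2 .
\]
By \eqref{eq:subspace}, $\|S\|_{\cls_2}^2\le b^2|a|^4=(32L)^2|a|^4/m$.

\textit{Proof of (b):} Let $K$ be the convex hull of the compact set
\[
\big\{(\langle A_ju,v\rangle)_{j\le m}:\ |u|,|v|\le3\sqrt N\big\}.
\]
Since $\EE|y|^2=\EE|\eta|^2=N$, Markov's inequality gives $\PP(\xi\in K)\ge7/9$. Next, put
\[
U\doteq\max_{z\in K}\langle z,g\rangle=9N\|A(g)\|_{\op}.
\]
For unit vectors $u,v$, the variable $\langle A(g)u,v\rangle$ is centered Gaussian with variance at most $b^2$, by \eqref{eq:subspace}. Using two $\frac14$-nets,
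\[
\EE\|A(g)\|_{\op}\le2b\sqrt{2\log(2\cdot9^{2N})}\le7b\sqrt N .
\]
Thus $\EE U\le2016\,m/\sqrt L$, and $\PP(U>m/8)\le1/6$. By Chebyshev's inequality, $\PP(|g|^2<m/2)\le8/m\le1/6$. Outside these two events, $\dist(g,K)^2\ge|g|^2-2U\ge m/4$.

\textit{Proof of (c):} In any coupling, (b) shows that $|\xi-g|^2\ge m/4$ with probability at least $4/9$. By (a), $\EE|\xi-g|_4^4\le Cm$. H\"older's inequality gives
\[
\frac m9\le\EE|\xi-g|^2\le\big(\EE|\xi-g|_1\big)^{2/3}\big(\EE|\xi-g|_4^4\big)^{1/3}\le\big(\EE|\xi-g|_1\big)^{2/3}(Cm)^{1/3},
\]
which proves (c).
\end{proof}

\end{document}
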